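\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ci}{C^{\infty}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{\bf Morphisms of $\Z_2^n$-Supermanifolds\\ A Linear Proof of the Fundamental Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In $\Z_2^n$-Supergeometry, a morphism into a superdomain is specified by the pullbacks of the coordinates. This fundamental theorem is due to Covolo, Grabowski and Poncin. We derive it from one lemma on linear maps: a linear map that turns multiplication by the coordinates into multiplication by their prescribed pullbacks is determined by its value at $1$. The lemma needs only Hadamard's first-order formula. It gives the uniqueness of the morphism, and it also shows that the local Taylor formulas glue and respect products. Polynomial approximation, adic topologies and the multiplication of two Taylor expansions are not needed.
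\end{abstract}

\vspace{2mm}\noindent{\bf MSC 2010}: 58A50, 17A70, 13F25

\tableofcontents

\section{Introduction}

In \emph{Physics}, a map between superspaces is written by expressing the target coordinates in terms of the source coordinates. In \emph{Mathematics}, it is a morphism of ringed spaces, which must pull back every function on every open subset. The \emph{fundamental theorem of morphisms}, or chart theorem, says that the two descriptions agree. It is classical for supermanifolds \cite{Lei80}. For $\Z_2^n$-supermanifolds, whose formal variables need not be nilpotent, it was proved by Covolo, Grabowski and Poncin \cite[Theorem 6.8]{CGP14}, \cite[Theorem 7.10]{CGP16}.\medskip

The usual proof, which follows \cite{Lei80}, has three ingredients:
\begin{enumerate}
\item[(A)] every function agrees with a polynomial modulo any given power of the maximal ideal of a point;
\item[(B)] a function that lies in all powers of all these ideals is zero;
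\item[(C)] substitution by means of the formal Taylor expansion respects products.
\end{enumerate}
Uniqueness comes from (A) and (B), existence from (C). In \cite{CGP14}, the approximating functions are still infinite series in the formal variables, so that one also needs the continuity of pullbacks and the completeness of the structure sheaf for the $\cJ$-adic topology, $\cJ$ being the kernel of the base projection. The shortest treatment known to us is Jiang's, for monoidally graded domains \cite[Lemmas 4.2 and 4.3, Theorem 4.1]{Jia22}. It avoids this additional step by using polynomials in all the variables. It still rests on (A), (B) and (C), the last of which is stated there without computation.\medskip

We replace all three ingredients by a single statement, Lemma \ref{Rigidity}. Let $z^A$ be the target coordinates and $\sigma^A$ their prescribed pullbacks. In place of algebra morphisms, we consider the \emph{linear} maps $T$ that satisfy
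$$T(z^Af)=\sigma^A\,T(f)\;.$$
A few lines, based on Hadamard's first-order formula, show that such a map is determined by $T(1)$. This gives uniqueness. Since $T$ is not assumed to be multiplicative, it also gives (C): if $T(1)=1$, then
$$f\mapsto T(fg)\qquad\text{and}\qquad f\mapsto T(f)\,T(g)$$
are two maps of the same kind, and they agree at $1$. The only product we ever have to compute is that of a function by one coordinate.\medskip

The tools are old. Formula (\ref{Taylor}) for the pullback and the description of the base projection in Section \ref{Base} are the standard ones \cite{Lei80}, \cite{Var04}, \cite{CGP14}. Evaluating the coefficients of a series at a point of the source is the viewpoint of Weil's near points \cite{Wei53}; see \cite{BIP20} for its $\Z_2^n$-version. For $n=1$, H\'elein \cite[Sections 1 and 2.2]{Hel08} compares algebra morphisms order by order in the odd variables, and uses this evaluation to discard Taylor remainders. The induction in our lemma is of the familiar Nakayama type. The idea of applying Hadamard's formula to a linear map that commutes with the coordinates is borrowed from a well-known proof of Fourier inversion \cite[Section 7.1]{Hor83}. Our contribution is to state uniqueness for linear maps and to let it carry the existence proof as well; we have not seen the theorem proved in this way.\medskip

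Section \ref{Setting} recalls the definitions and justifies what is needed to state the theorem. Section \ref{Main} contains the statement, the lemma and the proof. Hadamard's formula is proved in the appendix, so that no result from the cited works is assumed.

\section{$\Z_2^n$-superdomains and $\Z_2^n$-supermanifolds}\label{Setting}

\subsection{Formal power series}

Our algebras are real, associative, unital, $\Z_2^n$-graded and \emph{$\Z_2^n$-commutative}: homogeneous elements satisfy
\begin{equation}\label{Sign}
FG=(-1)^{\langle\deg F,\deg G\rangle}\,GF\;,
\end{equation}
where $\langle-,-\rangle$ is the standard scalar product of $\Z_2^n$. Elements of degree $0$ are thus central. \emph{Odd} elements, i.e. those for which $\langle\deg F,\deg F\rangle$ is odd, have square zero.\medskip

Let $\xi^1,\ldots,\xi^q$ be formal variables of nonzero degrees, subject to (\ref{Sign}). A \emph{$\Z_2^n$-superdomain} is an open set $U\subset\R^p$ endowed with the sheaf $\Ci_U[[\xi^1,\ldots,\xi^q]]$ of series
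$$F=\sum_\mu F_\mu\,\xi^\mu\;,\qquad \xi^\mu=(\xi^1)^{\mu_1}\cdots(\xi^q)^{\mu_q}\;,$$
with smooth coefficients $F_\mu$. Here $\mu\in\N^q$, with $\mu_i\le1$ if $\xi^i$ is odd. We call $|\mu|=\sum_i\mu_i$ the \emph{length} of $\xi^\mu$, and $F_0$ the \emph{independent term} of $F$. An infinite sum of series makes sense if each monomial occurs in only finitely many summands. It can then be regrouped, and multiplied term by term by a fixed series.\medskip

The \emph{order} of $F$ at a point $m$ is
$$\ord_mF=\inf\{\,|\mu| : F_\mu(m)\neq0\,\}\in\N\cup\{\infty\}\;.$$
It involves only the values of the coefficients at $m$, not their derivatives. By the definition of the sum and product of series,
\begin{equation}\label{Order}
\ord_m(F+G)\ge\min(\ord_mF,\ord_mG)\;,\qquad \ord_m(FG)\ge\ord_mF+\ord_mG\;.
\end{equation}

\subsection{Base projection and morphisms}\label{Base}

\begin{definition}
A \emph{$\Z_2^n$-supermanifold} $\cM=(M,\cA)$ is a second-countable Hausdorff space with a sheaf of algebras, locally isomorphic to a $\Z_2^n$-superdomain. An open subset on which such an isomorphism has been chosen is a \emph{chart domain}; we identify it with the superdomain.

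A \emph{morphism} $(M,\cA)\to(N,\cB)$ consists of a continuous map $\phi:M\to N$ and of degree-preserving unital algebra morphisms $\phi^*_W:\cB(W)\to\cA(\phi^{-1}(W))$, for $W\subset N$ open, that commute with restrictions.
\end{definition}

In a chart, the germ of $F$ at $m$ is invertible if and only if $F_0(m)\ne0$. Necessity is clear. Conversely, near $m$ we can write $F=F_0(1-G)$ with $G_0=0$, and $F_0^{-1}\sum_{k\ge0}G^k$ is an inverse. Therefore
$$(\eps F)(m):=F_0(m)$$
is the only real number $c$ for which the germ of $F-c$ at $m$ is not invertible, and so it does not depend on the chart. The \emph{base projection} $\eps F$ is smooth in every chart, and it vanishes if $F$ has nonzero degree.\medskip

Every morphism satisfies
\begin{equation}\label{Body}
\eps(\phi^*f)=(\eps f)\circ\phi\;.
\end{equation}
Indeed, let $c=\eps(\phi^*f)(m)$. Since $\phi^*(f-c)=\phi^*f-c$ is not invertible at $m$, the function $f-c$ is not invertible at $\phi(m)$.

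The non-invertible germs at $m$ form the ideal $\{F:(\eps F)(m)=0\}$, which is thus the unique maximal homogeneous ideal of the stalk. By (\ref{Body}), morphisms respect these ideals. Our objects and morphisms are therefore exactly those of \cite{CGP14}, where both locality conditions are part of the definition.

\section{Fundamental theorem of $\Z_2^n$-morphisms}\label{Main}

\subsection{Statement}

Let $\cM=(M,\cA)$ be a $\Z_2^n$-supermanifold, and let
$$\cV=(V,\cO)\;,\qquad V\subset\R^u\;,\qquad \cO=\Ci_V[[\eta^1,\ldots,\eta^v]]\;,$$
be a $\Z_2^n$-superdomain. We write $y^1,\ldots,y^u$ for the coordinates of $V$.

\begin{thm}[Covolo--Grabowski--Poncin]\label{Fundamental}
Let $s^1,\ldots,s^u,\zeta^1,\ldots,\zeta^v\in\cA(M)$ be homogeneous, with $\deg s^j=0$ and $\deg\zeta^b=\deg\eta^b$. Assume that
$$\psi:=(\eps s^1,\ldots,\eps s^u)$$
maps $M$ into $V$. Then exactly one morphism $\cM\to\cV$ pulls back each $y^j$ to $s^j$ and each $\eta^b$ to $\zeta^b$.
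\end{thm}

We fix $s^j$, $\zeta^b$ and the continuous map $\psi$, and we use the same symbols for their restrictions.

\subsection{Rigidity of intertwiners}

\begin{definition}
Let $W\subset V$ and $U\subset\psi^{-1}(W)$ be open. An \emph{intertwiner} is an $\R$-linear map $T:\cO(W)\to\cA(U)$ such that
$$T(y^jf)=s^j\,T(f)\qquad\text{and}\qquad T(\eta^bf)=\zeta^b\,T(f)$$
for all $j$, $b$ and $f\in\cO(W)$. It is \emph{unital} if $T(1)=1$.
\end{definition}

An intertwiner is not required to respect products, degrees or infinite sums.

\begin{lem}[Rigidity]\label{Rigidity}
Two intertwiners $\cO(W)\to\cA(U)$ that agree at $1$ are equal.
\end{lem}

\begin{proof}
Their difference $D$ is an intertwiner with $D(1)=0$. The vanishing of $D(f)$ can be checked locally, so we may assume that $U$ is a chart domain. Fix $m\in U$ and put $a=\psi(m)\in W$. Every $f\in\cO(W)$ is a \emph{finite} sum
$$f=f_0(a)+\sum_{j=1}^u(y^j-a^j)\,g_j+\sum_{b=1}^v\eta^b\,h_b\;,\qquad g_j,h_b\in\cO(W)\;.$$
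Here the $g_j$ come from Hadamard's formula (\ref{Hadamard}) for $f_0$, and $\eta^bh_b$ collects the terms of $f$ whose monomial begins with $\eta^b$. Hence
$$D(f)=\sum_{j=1}^u(s^j-a^j)\,D(g_j)+\sum_{b=1}^v\zeta^b\,D(h_b)\;.$$
The independent terms of $s^j-a^j$ and $\zeta^b$ vanish at $m$, so these factors have order $\ge1$ at $m$. By (\ref{Order}), if all values of $D$ have order $\ge k$ at $m$, then they all have order $\ge k+1$ at $m$. Starting from $k=0$, we find that every coefficient of every $D(f)$ vanishes at $m$. As $m$ is arbitrary, $D=0$.
\end{proof}

\subsection{Proof of the theorem}

1. Uniqueness: by (\ref{Body}), applied to the $y^j$, a morphism with the required pullbacks has base map $\psi$. Its pullback map $\cO(W)\to\cA(\psi^{-1}(W))$ is a unital intertwiner for each open $W\subset V$, and by Lemma \ref{Rigidity} there is at most one.\medskip

\noindent 2. Existence: let $W\subset V$ be open and let $U\subset\psi^{-1}(W)$ be a chart domain. In this chart, write $s^j=\psi^j+t^j$, so that $t^j$ has degree $0$ and no independent term. For $f=\sum_\nu f_\nu\eta^\nu\in\cO(W)$, set
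\begin{equation}\label{Taylor}
T(f)=\sum_{\nu}\sum_{\alpha\in\N^u}\frac1{\alpha!}\,\big((\p^\alpha f_\nu)\circ\psi\big)\,t^\alpha\,\zeta^\nu\;.
\end{equation}
The term indexed by $(\alpha,\nu)$ contains only monomials of length $\ge|\alpha|+|\nu|$, so each coefficient of $T(f)$ is a finite sum of smooth functions. The map $T:\cO(W)\to\cA(U)$ is linear, preserves degrees, and sends $1$ to $1$.

It is also an intertwiner. Denote the unit multi-indices by $e_j$. The identity
$$\p^\alpha(y^jf_\nu)=y^j\,\p^\alpha f_\nu+\alpha_j\,\p^{\alpha-e_j}f_\nu$$
gives, after shifting $\alpha$ by $e_j$ in the second term,
$$T(y^jf)=\psi^j\,T(f)+t^j\,T(f)=s^j\,T(f)\;.$$
Next, the $\zeta$'s have the same degrees as the $\eta$'s. By (\ref{Sign}), the products $\eta^b\eta^\nu$ and $\zeta^b\zeta^\nu$ both vanish if $\eta^b$ is odd and $\nu_b=1$. Otherwise they equal $\pm\eta^{\nu+e_b}$ and $\pm\zeta^{\nu+e_b}$, with the same sign. As the factors in front of $\zeta^\nu$ in (\ref{Taylor}) are central, $T(\eta^bf)=\zeta^b\,T(f)$.\medskip

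Three applications of Lemma \ref{Rigidity} now finish the proof.
\begin{itemize}
\item \emph{Gluing.} Cover $\psi^{-1}(W)$ by chart domains. On the intersection of two of them, the two maps (\ref{Taylor}) restrict to unital intertwiners, so they coincide. Since $\cA$ is a sheaf, these maps glue to a degree-preserving unital intertwiner
$$\psi^*_W:\cO(W)\to\cA(\psi^{-1}(W))\;.$$

\item \emph{Restrictions.} For $W'\subset W$ open, the maps $f\mapsto(\psi_W^*f)|_{\psi^{-1}(W')}$ and $f\mapsto\psi^*_{W'}(f|_{W'})$ are unital intertwiners $\cO(W)\to\cA(\psi^{-1}(W'))$, so they coincide.

\item \emph{Products.} For fixed $g\in\cO(W)$, the maps $f\mapsto\psi^*_W(fg)$ and $f\mapsto\psi^*_W(f)\,\psi^*_W(g)$ are intertwiners, by associativity. Both send $1$ to $\psi^*_W(g)$, so they coincide.
\end{itemize}
Thus $(\psi,\psi^*)$ is a morphism. Taking $f=1$ in the intertwining relations gives $\psi_V^*y^j=s^j$ and $\psi^*_V\eta^b=\zeta^b$.\qed

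\subsection{An example and a consequence}

\begin{example}
The induction of Lemma \ref{Rigidity} can be followed explicitly in the simplest case without nilpotency. Let $n=2$, let $\cV=\R$, let $\cM$ have coordinates $x,\vartheta$ of degrees $(0,0),(1,1)$, and take $s=x+\vartheta^2$. Write a unital intertwiner as $T(f)=\sum_kT_k(f)\,\vartheta^k$. If $f=f(a)+(y-a)g$, then $T(f)=f(a)+(x-a+\vartheta^2)\,T(g)$. At $x=a$, this reads
$$T_0(f)(a)=f(a)\;,\qquad T_1(f)(a)=0\;,\qquad T_{k+2}(f)(a)=T_k(g)(a)\;.$$
Since $g^{(r)}(a)=f^{(r+1)}(a)/(r+1)$, the recursion forces $T(f)=\sum_r\frac1{r!}f^{(r)}(x)\,\vartheta^{2r}$.
\end{example}

The lemma concerns one linear map on one open set, so it also characterizes the pullbacks of global functions. For algebra morphisms $\chi$, the next statement is a special case of a theorem of Bruce and Poncin \cite[Theorem 9]{BP19}.

\begin{cor}
Let $\chi:\cO(V)\to\cA(M)$ be linear, with $\chi(1)=1$. Assume that, for each coordinate $z\in\{y^j,\eta^b\}$, the function $\chi(z)$ has the degree of $z$ and $\chi(zf)=\chi(z)\chi(f)$ for all $f$. Then $\chi=\psi^*_V$ for a unique morphism $(\psi,\psi^*):\cM\to\cV$.
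\end{cor}

\begin{proof}
Put $s^j=\chi(y^j)$ and $\zeta^b=\chi(\eta^b)$. Let $m\in M$ and $a^j=(\eps s^j)(m)$. If $a\notin V$, then $1=\sum_j(y^j-a^j)g_j$ with $g_j=(y^j-a^j)/|y-a|^2\in\Ci(V)$. Applying $\chi$, then $\eps$, and evaluating at $m$, we would get $1=0$. Hence $a\in V$, and Theorem \ref{Fundamental} provides a unique morphism with pullbacks $s^j,\zeta^b$. The unital intertwiners $\chi$ and $\psi_V^*$ are equal by Lemma \ref{Rigidity}.
\end{proof}

\section{Appendix: Hadamard's formula}

Let $W\subset\R^u$ be open, $a\in W$ and $f\in\Ci(W)$. The classical formula used above states that
\begin{equation}\label{Hadamard}
f=f(a)+\sum_{j=1}^u(y^j-a^j)\,g_j\qquad\text{for some }g_j\in\Ci(W)\;.
\end{equation}
To prove it, choose an open ball $B\subset W$ centered at $a$, and a smooth function $\rho$ with compact support in $B$ that equals $1$ near $a$. Set
$$g_j(y)=\rho(y)\int_0^1(\p_jf)\big(a+r(y-a)\big)\,dr+\big(1-\rho(y)\big)\,\frac{y^j-a^j}{|y-a|^2}\,\big(f(y)-f(a)\big)\;.$$
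The first summand is extended by zero outside $B$ and the second by zero at $a$; both are then smooth on $W$. After multiplication by $y^j-a^j$ and summation over $j$, the first gives $\rho\,(f-f(a))$, by the fundamental theorem of calculus, and the second gives $(1-\rho)(f-f(a))$. Their sum is $f-f(a)$.

\end{document}
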